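\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\d{\mathrm{d}}
\def\w{\omega}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\G{\mathsf{G}}

\begin{document}

\title[Closed CSI spacetimes in 3D]{Closed Lorentzian three-manifolds with constant curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global structure of smooth Lorentzian metrics on closed three-manifolds whose polynomial curvature invariants are all constant ($CSI$ metrics). The algebraic type of the curvature is allowed to vary. We prove that such a metric (i) is locally homogeneous, or (ii) is finitely covered by an explicit Kundt metric on a torus bundle, or (iii) has the invariants of Minkowski or anti-de Sitter space. The invariants of de Sitter space never occur. Conversely, we show that every closed orientable three-manifold, including the sphere, carries a metric all of whose curvature invariants vanish, and also a metric with the invariants of anti-de Sitter space.
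\end{abstract}

\maketitle

\section{Introduction}

A spacetime is called $CSI$ if every scalar obtained by contracting products of the Riemann tensor and its covariant derivatives is constant, and $VSI$ if all these scalars vanish \cite{CSI}. In Riemannian signature the first condition forces local homogeneity \cite{PTV} and the second forces flatness. On a closed manifold both are therefore severe topological restrictions.

Coley, Hervik and Pelavas \cite{CHP} solved the local Lorentzian problem in three dimensions (3D). They showed that, where the Segre type of the Ricci tensor is constant, a $CSI$ metric is locally homogeneous or Kundt, and that its invariants are those of a locally homogeneous space. They later extended the dichotomy to four dimensions \cite{CHP4}. Further work concerns homogeneous models \cite{HM,BMZ} and the passage from aligned curvature to the Kundt property \cite{AW}. These results do not say how the local pieces fit together.

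For closed manifolds, the two sides of the dichotomy have been studied separately. Dumitrescu and Zeghib \cite{DZ} classified the locally homogeneous 3D geometries with non-compact isotropy. Zeghib \cite{Z} showed that a closed three-manifold with a global Kundt congruence is covered by $\R^3$ (see also \cite[\S5]{MZ}). A $CSI$ metric, however, may be Kundt with respect to different null directions in different regions.

In this paper we treat all closed 3D $CSI$ spacetimes, with no hypothesis on the Segre type. Locally, inhomogeneous metrics exist over a two-parameter family of homogeneous models and over every space of constant curvature \cite[\S3.2]{CHP}. We show that on a closed manifold exactly three models survive, up to scale (Theorem \ref{main}). One is a Heisenberg group, and for it we find the metrics explicitly. The other two are Minkowski space and anti-de Sitter space, and each occurs on \emph{every} closed orientable three-manifold (Theorem \ref{exist}).

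The first theorem follows from the structure equations and Poincar\'e recurrence. For the second we realise links by closed null geodesics and perform Dehn surgery along them without changing any invariant.

\subsection{Preliminaries}

Metrics are $C^\infty$ and spacetimes are connected. Closed means compact without boundary.

\begin{defn}[$CSI(\sigma)$ spacetimes]
A spacetime is $CSI(\sigma)$ if each of its polynomial curvature invariants takes the value it has in the Lorentzian space of constant sectional curvature $\sigma$. Thus $CSI(0)=VSI$.
\end{defn}

\begin{defn}[Heisenberg waves]
A Heisenberg wave is a torus bundle over the circle whose metric, near each fibre, is
\begin{equation}\label{heis}
g=\tau^{-1}\d u\,\bigl(f_1'\,\d y^1+f_2'\,\d y^2\bigr)+\bigl(f_1\,\d y^1+f_2\,\d y^2\bigr)^2 .
\end{equation}
Here $u$ is a coordinate on the base, $y^1,y^2$ are linear coordinates on the torus, and $f_i=f_i(u)$. Both $\tau$ and $f_1f_2'-f_2f_1'$ are non-zero constants.
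\end{defn}

In 3D a null direction field is \emph{Kundt} if it is geodesic and non-expanding. We shall use the following known results.

\begin{thm}[{\cite[\S\S2, 3]{CHP}}]\label{local}
Consider a 3D $CSI$ spacetime of constant Segre type.
\begin{enumerate}
\item If the type is $\{1,11\}$, $\{\bar zz1\}$ or $\{1,(11)\}$, the spacetime is locally homogeneous.
\item If the type is $\{3\}$ or $\{(21)\}$ and the null Ricci eigendirection is Kundt, the spacetime is $CSI(\sigma)$ for some $\sigma$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Car,Kl,CM}]\label{forms}
A closed Lorentzian three-manifold of constant curvature $\sigma$ is complete and has $\sigma\le0$. In particular it is covered by $\R^3$.
\end{thm}

We also recall that a 3D spacetime is locally homogeneous if, in some frame, the curvature and its first two covariant derivatives have constant components \cite[Theorem 3.1]{CHP}. This applies whenever the connection coefficients are constant.

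\section{Closed 3D $CSI$ spacetimes}

\begin{thm}\label{main}
Let $(\M,g)$ be a closed 3D $CSI$ spacetime. Then at least one of the following holds:
\begin{enumerate}
\item $(\M,g)$ is locally homogeneous;
\item a finite cover of $(\M,g)$ is a Heisenberg wave;
\item $(\M,g)$ is $CSI(\sigma)$ with $\sigma\le0$.
\end{enumerate}
No closed 3D spacetime is $CSI(\sigma)$ with $\sigma>0$.
\end{thm}

\begin{thm}\label{exist}
For every $\sigma\le0$, every closed orientable three-manifold carries a $CSI(\sigma)$ metric.
\end{thm}

We prove Theorem \ref{main} in this section and Theorem \ref{exist} in the next. We may pass to finite covers, so we take $\M$ oriented and time-oriented. Compactness enters mainly through the following lemma.

\begin{lem}\label{rec}
Let $U$ be an open subset of a closed spacetime $\M$.
\begin{enumerate}
\item If $k$ is a complete divergence-free vector field on $U$, and $f\in C^\infty(U)$ satisfies $k(k(f))=0$, then $k(f)=0$.
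\item Suppose that $U=\{Q\ne0\}$ for a smooth tensor $Q$ on $\M$, and that $Q=\pm k\otimes k$ on $U$ with $\nabla_kk=0$. Then $k$ is complete on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $U$ has finite volume, almost every point is recurrent. Along an orbit $f$ is an affine function of time, so its slope vanishes on recurrent orbits.

(2) An orbit of $k$ is a geodesic whose velocity is bounded in an auxiliary Riemannian metric. It therefore extends, as a geodesic with non-zero velocity, to any finite endpoint of its parameter interval. At that endpoint $Q\neq0$ by continuity, so the orbit has not left $U$.
\end{proof}

We use a null frame $(e_0,e_1,e_2)=(n,\ell,m)$ with dual coframe $\w^a$, so that $g=2\w^0\w^1+(\w^2)^2$. Write $\w^{ab}=\w^a\wedge\w^b$. The connection is
\begin{gather*}
\nabla\ell=\alpha\,\ell-\beta\,m,\qquad \nabla n=-\alpha\,n-\delta\,m,\qquad \nabla m=\delta\,\ell+\beta\,n,\\
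\alpha=A\w^0+B\w^1+C\w^2,\quad \delta=D\w^0+E\w^1+F\w^2,\quad \beta=G\w^0+H\w^1+I\w^2.
\end{gather*}
Thus $\nabla_\ell\ell=B\ell-Hm$ and $\operatorname{div}\ell=B-I$, and $\ell$ is Kundt when $H=I=0$. A boost $\ell\mapsto e^\rho\ell$ adds $\d\rho$ to $\alpha$.

Let $P=\mathrm{Ric}-\frac14Rg$ and $P_a=P(e_a,\cdot)$. The structure equations are
\begin{gather}
\d\w^0=\alpha\wedge\w^0-\beta\wedge\w^2,\qquad
\d\w^1=-\alpha\wedge\w^1-\delta\wedge\w^2,\notag\\
\d\w^2=\delta\wedge\w^0+\beta\wedge\w^1,\label{s1}\\
\d\alpha+\beta\wedge\delta=\w^1\wedge P_1+P_0\wedge\w^0,\label{sa}\\
\d\beta-\alpha\wedge\beta=P_1\wedge\w^2+\w^0\wedge P_2,\label{sb}\\
\d\delta+\alpha\wedge\delta=P_0\wedge\w^2+\w^1\wedge P_2.\label{sd}
\end{gather}
Since $R$ is constant, the Bianchi identity reads $\operatorname{div}P=0$.

The eigenvalues of $P$ are constant, and the eigenvector of a simple real eigenvalue is never null. Hence the Segre types that occur on $\M$ all belong to one of the three groups below.

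\subsection{Segre types $\{1,11\}$, $\{\bar zz1\}$ and $\{1,(11)\}$}
Here the type cannot change on $\M$, and Theorem \ref{local}(1) gives local homogeneity.

\subsection{Segre types $\{21\}$ and $\{(1,1)1\}$}
On a finite cover there is a global frame in which
\[
P=p\,g+(q-p)\,m\otimes m+P_{00}\,\ell\otimes\ell+P_{11}\,n\otimes n,
\]
with constants $p\ne q$. Only boosts remain free.

\emph{Every polynomial of boost weight zero in the components of the tensors $\nabla^jP$ is constant.} To see this, note that $m\otimes m=(P-p)^2/(q-p)^2$. By Weyl's theorem, a polynomial invariant under the full stabiliser $O(1,1)\times O(1)$ of $m\otimes m$ is a combination of contractions with $g$ and $m\otimes m$. It is therefore a curvature invariant. The boosts have finite index in this stabiliser, so a polynomial of weight zero satisfies a monic equation with constant coefficients. Being continuous, it is constant.

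The coefficients $D,\dots,I$ are components of $\nabla(m\otimes m)$. So $E$ and $G$ are constant, while $D,F,P_{00}$ have negative weight and $H,I,P_{11}$ have positive weight.

Suppose that one member of each triple is non-zero at the same point. A monomial of weight zero in the two is then a non-zero constant, so we can boost both to non-zero constants on $\M$. For any other curvature component of non-zero weight, some power of it times a power of one of these two has weight zero. Hence all components are constant, and $g$ is locally homogeneous.

We may therefore assume that \emph{the product of any of $D,F,P_{00}$ with any of $H,I,P_{11}$ vanishes identically}. The $m$ and $\ell$ components of the Bianchi identity become
\begin{equation}\label{bi}
G=-E=:\tau,\qquad \ell(P_{00})+2BP_{00}=(p-q)F.
\end{equation}

\subsubsection{Reduction of the structure equations}
The function
\[
\operatorname{div}(F\ell)=\ell(F)+BF=g\bigl(\nabla_\ell(\nabla_mm),n\bigr)
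\]
is a polynomial of weight zero in the curvature components. It is constant and has integral zero, so it vanishes. The field $k=F\ell$ is complete on $\{F\ne0\}$, and (\ref{bi}) gives $k(P_{00}/F^2)=p-q\ne0$ there. By Lemma \ref{rec}(1) this set is empty. Thus $F=0$, and by symmetry $I=0$.

Equations (\ref{s1})--(\ref{sd}) now give
\begin{gather}
\d\w^2=2\tau\,\w^{01},\qquad \d\alpha=(\tau^2-2p)\,\w^{01},\qquad p+q=-\tau^2,\label{r1}\\
\ell(D)+2BD=0,\qquad n(H)-2AH=0.\label{r2}
\end{gather}
If $\tau=0$, then $p=-q\ne0$ and $\d(\alpha\wedge\w^2)=-2p\,\w^{01}\wedge\w^2$, contradicting Stokes' theorem. So $\tau\ne0$.

Put $\mu=(\tau^2-2p)/(2\tau)$, $\nu=\mu+\tau$ and $\hat\alpha=\alpha-\mu\w^2$. Then $\d\hat\alpha=0$ and
\begin{equation}\label{r3}
\d\w^0=(\hat\alpha+\nu\w^2)\wedge\w^0-H\w^{12},\qquad
\d\w^1=-(\hat\alpha+\nu\w^2)\wedge\w^1-D\w^{02}.
\end{equation}
If $D\equiv H\equiv0$, we can boost $\hat\alpha$ to zero locally, and $g$ is locally homogeneous. Otherwise, after exchanging $\ell$ and $n$ if necessary, $U=\{D\ne0\}$ is non-empty.

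On $U$ we use the \emph{normalised frame}, in which $|D|=1$. There $H=0$, and $B=0$ by (\ref{r2}). So $\ell$ is divergence-free, and it is complete by Lemma \ref{rec}(2) with $Q=D\,\ell\otimes\ell$. Write $\hat\alpha=a\w^0+c\w^2$ in this frame. From $\d\hat\alpha=0$ we obtain $\ell(c)=0$ and $\ell(a)=2\tau c$. Lemma \ref{rec}(1) gives $c=0$, and then $\d\hat\alpha=0$ reduces to
\begin{equation}\label{ma}
\ell(a)=0,\qquad m(a)=-\nu a.
\end{equation}
In an arbitrary frame, the equation $\hat\alpha=a\w^0$ takes the form
\begin{equation}\label{logD}
\d\log|D|+2\hat\alpha=2a|D|^{1/2}\w^0\qquad\text{on }U.
\end{equation}

Apply (\ref{logD}) in a global frame, where $D$ and $\hat\alpha$ are bounded. It shows that $\log|D|$ cannot diverge in finite time along an orbit of $m$, so $m$ is complete on $U$. Also $\operatorname{div}m=E+G=0$. By (\ref{ma}) the set $\{a\ne0\}$ is invariant under $m$, and Lemma \ref{rec}(1), applied there to $\log|a|$, gives $\nu a=0$.

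If $a$ is locally constant, then (\ref{logD}) bounds $\log|D|$ along every path of finite Riemannian length in $U$. Hence $U=\M$, the normalised frame has constant connection coefficients, and $g$ is locally homogeneous.

\subsubsection{The case $\nu=0$, $\d a\not\equiv0$}
We first find a compact null surface. In the normalised frame $\d\w^0=0$, and the complete fields $\ell$ and $m$ commute. The leaves of $\w^0=0$ in $U$ are therefore orbits of $\R^2$, with invariant area form $\w^{12}$. We have $\d a=a'\w^0$, where $a'$ is constant on each leaf. By the coarea formula,
\[
\int_\R\d t\int_{\{a=t,\ a'\ne0\}}\frac{|\w^{12}|}{|a'|}\le\operatorname{vol}(\M)<\infty .
\]
So some leaf $\Lambda$ has finite area, and is a torus.

We next sweep $\Lambda$ through $\M$. The flow of the vector $n$ of a global frame defines a local diffeomorphism $\Psi:\Lambda\times\R\to\M$, and we pull everything back by $\Psi$. By (\ref{r2}), $H=0$ on $\Lambda\times\R$. The closed form $\hat\alpha$ is exact on $\Lambda$, hence on $\Lambda\times\R$. So the normalised frame along $\Lambda$ extends to a frame with $\hat\alpha=0$, in which
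\begin{equation}\label{flat}
\d\w^0=0,\qquad \d\w^1=-D\,\w^{02},\qquad \d\w^2=2\tau\,\w^{01}.
\end{equation}
Thus $\w^0=\d u$, where $u(y,s)$ vanishes at $s=0$ and increases strictly with $s$.

The function $y\mapsto\sup_su(y,s)$ is lower semicontinuous, so it attains its minimum $u_*\in(0,\infty]$ at some $y_*\in\Lambda$. For $0\le t<u_*$ the level set $\{u=t\}$ is a graph over $\Lambda$. Its image $\Lambda_t$ is a compact connected integral surface of $\ell^\perp$, hence a torus. Two such surfaces are equal or disjoint, since each is a single orbit of the flows of $\ell$ and $m$.

Every point of the curve $\Psi(y_*,s)$, $s\ge0$, lies on some $\Lambda_t$. This curve has an accumulation point, and it is transverse to $\ell^\perp$. Take two passages sufficiently near the accumulation point and far apart in $s$. The torus through a point of the first passage then meets the second passage. Hence $\Lambda_{t_1}=\Lambda_{t_2}$ for some $0<t_1<t_2<u_*$.

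The set $\Psi(\{t_1\le u\le t_2\})$ is compact. It is also open, because it contains both sides of $\Lambda_{t_1}$. So it equals $\M$. The tori $\Lambda_t$ thus form a transversely oriented foliation of $\M$ with compact leaves, which is a fibration over the circle.

Finally we integrate (\ref{flat}). By (\ref{logD}) and continuity, $D=D(u)$. On $\Lambda$ we can write $\w^1=\d y^1$ and $\w^2=\d y^2$, and we extend the $y^i$ so that $n=\partial_u$. Then $\mathcal L_n\w^2=2\tau\w^1$ and $\mathcal L_n\w^1=-D\w^2$, whence
\[
\w^2=f_i\,\d y^i,\qquad \w^1=\frac1{2\tau}f_i'\,\d y^i,\qquad f_i''=-2\tau Df_i .
\]
This is the metric (\ref{heis}).

Conversely, every metric (\ref{heis}) has a coframe satisfying (\ref{flat}) with $D=D(u)$, and $\ell$ is Kundt. Each invariant is a universal polynomial in $D,D',\dots$, all of which have negative weight under constant boosts. It therefore equals its value for $D=0$, which gives a left-invariant metric on the Heisenberg group. So Heisenberg waves are $CSI$.

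For an inhomogeneous example on the three-torus, let $(f_1,f_2)$ run with constant areal velocity round a closed star-shaped curve that contains a straight segment. Then $D$ vanishes somewhere but not everywhere.

\subsection{Segre types $\{3\}$, $\{(21)\}$ and $\{(1,11)\}$}\label{triple}
Now $P=\frac\sigma2g+S$, with $\sigma$ constant and $S$ nilpotent. If $S\equiv0$, Theorem \ref{forms} applies. Otherwise we define a non-empty open set $U$, and a frame on it, as follows.
\begin{itemize}
\item If $S^2\not\equiv0$, let $U=\{S^2\ne0\}$ and $S=\ell\otimes m+m\otimes\ell$, so that $S^2=\ell\otimes\ell$. The Bianchi identity gives $H=0$ and $B=2I$, and then $S_{ab;c}S^{ab;c}=6I^2$.
\item If $S^2\equiv0$, let $U=\{S\ne0\}$ and $S=\pm\ell\otimes\ell$. The Bianchi identity gives $H=0$ and $I=2B$, and then $\Box S_{ab}\,\Box S^{ab}=6I^4$.
\end{itemize}
These computations are as in \cite[\S2.1]{CHP}. In both cases $I$ is locally constant. The $\w^{12}$ component of (\ref{sb}) is $\ell(I)=I(I+B)$, so $I=B=0$.

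Thus $\ell$ is Kundt, and by Theorem \ref{local}(2) the spacetime is $CSI(\sigma)$. Moreover $\ell$ is divergence-free, and it is complete on $U$ by Lemma \ref{rec}(2).

Suppose that $\sigma>0$. With $\beta=G\w^0$, equation (\ref{sb}) becomes
\[
\ell(G)=0,\qquad m(G)=-(G^2+\sigma)\ne0.
\]
A null rotation about $\ell$ preserves $\beta$ and $B$, and adds an arbitrary multiple of $\w^0$ to $\w^2$. We use it to arrange that $\d G=-(G^2+\sigma)\w^2$. Then $\d\w^2=0$, so $E=G$ by (\ref{s1}). The $\w^{01}$ component of (\ref{sa}) now reads
\[
\ell(A)=G^2+\sigma>0 .
\]
Since $\ell(G)=0$, this contradicts Lemma \ref{rec}(1). Hence $\sigma\le0$.

Every $CSI(\sigma)$ spacetime has a triple Ricci eigenvalue, and so belongs to the present case. This completes the proof of Theorem \ref{main}.

\section{$CSI(\sigma)$ metrics on closed three-manifolds}

After rescaling we may take $\sigma=-r^2$ with $r\in\{0,1\}$.

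\subsection{Null tubes}

\begin{lem}\label{wave}
Let $\Sigma$ be a surface with a coframe $(\xi,\theta)$ such that $\d\theta=2r\,\xi\wedge\theta$. Let $\eta$ be any connection form on a principal $\R/c\Z$-bundle over $\Sigma$. Then the metric
\begin{equation}\label{bundle}
g=2\theta\eta+\xi^2
\end{equation}
on the total space is $CSI(-r^2)$.
\end{lem}

\begin{proof}
Choose local coordinates with $\theta$ a positive multiple of $\d u$ and $\xi\equiv\d x$ modulo $\d u$. The equation for $\d\theta$ allows us to reparametrise $u$ so that $\theta=e^{2rx}\d u$. After adding a function of $(u,x)$ to the fibre coordinate $v$, we have
\begin{equation}\label{siklos}
g=2e^{2rx}\d u\,\bigl(\d v+h(u,x)\,\d u\bigr)+\d x^2 .
\end{equation}
We may assume that a given point has $u=v=0$. The map $(u,v)\mapsto(\epsilon u,v/\epsilon)$ fixes this point and replaces $h$ by $\epsilon^2h(\epsilon u,x)$. Letting $\epsilon\to0$, we see that the invariants at the point are those of the metric with $h=0$. That metric has constant curvature $-r^2$.
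\end{proof}

\begin{defn}[Null tubes]
A null tube is a solid torus whose metric has the form (\ref{bundle}) over a disc. Its core is a fibre, and the \emph{null framing} of the core is given by the neighbouring fibres.
\end{defn}

Let $k$ generate the circle action. The plane field $k^\perp$ is invariant and contains no timelike vectors. So the null framing is also the framing given by any timelike vector field along the core.

\begin{lem}\label{surgery}
Suppose that a $CSI(-r^2)$ spacetime contains a null tube. Perform surgery on the core, with a framing that differs by $\pm1$ from the null framing. The resulting manifold has a $CSI(-r^2)$ metric equal to the old one outside the tube.
\end{lem}

\begin{proof}
Remove the part of the bundle over a smaller disc, and glue it back by a gauge transformation of degree $\pm1$. The new meridian is the old meridian plus or minus a fibre, so this is the required surgery. Keep $\theta$ and $\xi$, extend $\eta$ from a neighbourhood of the boundary to a connection on the new bundle, and apply Lemma \ref{wave}.
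\end{proof}

\subsection{The model spaces}
We take a group $\G$ with a bi-invariant metric of curvature $-r^2$, and a lattice $\Gamma$.
\begin{itemize}
\item For $r=0$: $\G=\R^3$ with metric $2\d u\,\d v+\d x^2$, and $\Gamma=\Z^3$.
\item For $r=1$: $\G=PSL(2,\R)$ with metric $-\det$, and $\Gamma=PSL(2,\Z)$.
\end{itemize}
Let $X=\Gamma\backslash\G$. Left-invariant vector fields descend to $X$.

For a non-zero null vector $e$ of the Lie algebra, let $k_e$ generate left translation by $\exp(te)$. For any $c>0$, the metric of $\exp(c\Z e)\backslash\G$ has the form (\ref{bundle}), with the orbits of $k_e$ as fibres. This is clear for $r=0$. For $r=1$ all such $e$ are related by automorphisms of $\G$, and the coordinates
\[
\begin{pmatrix}1&v\\0&1\end{pmatrix}
\begin{pmatrix}e^{-x}&0\\0&e^{x}\end{pmatrix}
\begin{pmatrix}\cos u&-\sin u\\ \sin u&\cos u\end{pmatrix}
\]
give (\ref{bundle}) with
\begin{equation}\label{cusp}
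\theta=\tfrac12e^{2x}\d u,\qquad \eta=\d v-e^{-2x}\d u,\qquad \xi=\d x .
\end{equation}

Call $e$ \emph{rational} if $\exp(te)\in\Gamma$ exactly for $t\in\Z$. The directions of rational vectors are dense in the null cone. For rational $e$, we call the image in $X$ of an orbit of $k_e$ a \emph{rod}. The covering $\exp(\Z e)\backslash\G\to X$ is injective on each orbit of $k_e$, so every rod is the core of a null tube.

A framed knot in $X$ determines a loop of frames, formed by its tangent and two normals. Comparison with a left-invariant frame turns this into a loop in $GL^+(3,\R)$. We call the framing \emph{odd} if this loop is contractible, and \emph{even} otherwise. Changing the framing by one changes its parity. The even framings are those for which the left-invariant spin structure extends over the attached 2-handle.

\subsection{Links of closed null geodesics}

\begin{thm}\label{realise}
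Let $K\subset X$ be a link with odd framings. Then $X$ has a $CSI(-r^2)$ metric, standard outside a compact set, which contains disjoint null tubes whose cores, with their null framings, form a framed link isotopic to $K$.
\end{thm}

\begin{proof}
We approximate $K$ by a polygon made of arcs of rods. We then change the metric near each rod so that a light ray crossing it is carried along the chosen arc.

\emph{Step 1: monotone curves.}
Fix left-invariant fields $L$ and $T$, with $L$ null and $T$ timelike, and orient $K$. By Lemma \ref{position} we may assume that $K$ is framed by $T$, and that its tangent $K'$ avoids the half-plane $\R T-\R_{\ge0}L$. At each point of $K$, the covectors $\zeta$ with
\[
\zeta(T)=0,\qquad \zeta(L)>0,\qquad \zeta(K')>0
\]
form a non-empty convex set. So we can choose $\zeta$ smoothly along $K$.

Take a tubular neighbourhood $N$ whose disc fibres are tangent to $\ker\zeta$ along $K$. Let $\vartheta$ be the parameter of $K$, extended to be constant on the discs. We take $N$ so thin that $\d\vartheta(L)>0$ on it. Let $\bar T$ be the projection of $T$ to $\ker\d\vartheta$ along $L$. This field has no zeros, and it equals $T$ on $K$.

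Call a closed curve \emph{monotone} if it runs once round a component of $N$ with $\d\vartheta>0$ on its tangents. Such a curve is a section of the disc bundle. Hence smooth monotone curves, one in each component and framed by $\bar T$, form a framed link isotopic to $K$.

\emph{Step 2: a polygon of rods.}
At a point of $K$ the plane $\ker\d\vartheta$ is Lorentzian. The null vectors in the affine plane $\d\vartheta=1$ therefore form a hyperbola. Every point of this affine plane is interior to a triangle with vertices on the hyperbola. So, after lifting to $\G$, the vector $K'$ is a combination, with positive coefficients, of three independent vectors $k_{e_1},k_{e_2},k_{e_3}$ with $\d\vartheta(k_{e_i})>0$. By density we can take the $e_i$ rational, with no $k_{e_i}$ parallel to $L$.

By the inverse function theorem, for parameters $s<s'$ near the given point,
\[
K(s')=\exp(b_3e_3)\exp(b_2e_2)\exp(b_1e_1)K(s)
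\]
with small $b_i>0$. A fine subdivision of $K$ thus yields monotone polygons whose edges are arcs of rods. We merge consecutive parallel edges. At each vertex, the two edges and $L$ then have distinct null directions, and so are linearly independent.

\emph{Step 3: separating the rods.}
Number the edges of one polygon $1,\dots,J$. It lifts to a path from $z$ to $\gamma z$, where
\[
\gamma=\exp(b_Je_J)\cdots\exp(b_1e_1)\in\Gamma .
\]
This product has rank three as a function of $(b_1,\dots,b_J)$, as one sees from the three edges of one short step.

At each vertex insert an orbit segment of $L$ of duration $t>0$, which we call a \emph{bridge}. Left and right translations commute, so the new path closes in $X$ provided that
\[
\exp(b_Je_J)\cdots\exp(b_1e_1)\,z\exp(JtL)=\gamma z .
\]
For small $t$ this is solved by a small change of the $b_j$. The polygons remain monotone.

Now move the rods that carry the edges, slightly and independently, keeping each $e_j$ fixed. By the linear independence at the vertices, the bridges persist, and each depends smoothly on just the two rods it joins. For fixed $e$, the rods that meet a given curve have measure zero in the two-dimensional space of rods. By Fubini's theorem we may therefore assume that the rods, for all components of $K$, are pairwise disjoint, and that no rod meets a bridge not adjacent to it. An adjacent bridge is short and not tangent to the rod, so it meets the rod only at its endpoint.

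\emph{Step 4: changing the metric.}
Surround the rods by thin disjoint null tubes. Consider one of them, with generator $k$ and flow $\phi_t$, and let $b>0$ be the duration of its edge.

Let $\lambda$ be the incoming bridge, prolonged across the tube as an orbit of $L$. The flow $\phi_t$ preserves left-invariant fields, so the outgoing bridge lies along $\phi_b(\lambda)$. We may take the base of the tube to be a coordinate square $|y_1|,|y_2|\le1$, in which $\lambda$ projects to the line $y_2=0$ with $y_1$ increasing.

Let $f(y_1)$ be non-decreasing, equal to $0$ near $-1$ and to $b$ near $1$. Let $\chi(y_2)$ equal $1$ near $0$ and vanish near $\pm1$. In (\ref{bundle}) make the replacement
\[
\eta\longmapsto\eta-\chi\,\d f .
\]
Doing this in every tube gives a smooth metric $\hat g$ on $X$. It is $CSI(-r^2)$ by Lemma \ref{wave}.

The map $\Phi(z)=\phi_{f(z)}(z)$ satisfies $\Phi^*\eta=\eta+\d f$. Hence $\Phi^*\hat g=g$ where $\chi=1$. So $\Phi(\lambda)$ is a null geodesic of $\hat g$, which enters the tube along one bridge and leaves along the other. Together with the parts of the bridges outside the tubes, these arcs form a smooth link $\hat K$.

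The tangent of $\Phi(\lambda)$ is $L+\d f(L)k$, where $\d f(L)\ge0$ is evaluated on $\lambda$. If the tube is thin, $\Phi(\lambda)$ stays near the edge, where $\d\vartheta(L)$ and $\d\vartheta(k)$ are both positive. Thus $\hat K$ is monotone.

\emph{Step 5: the new tubes and their framings.}
Near $\hat K$, use as charts the local lifts to $\G$, composed with $\Phi^{-1}$ inside the tubes. These charts are isometric for $\hat g$, and they differ by left translations. In them $\hat K$ is an orbit of $L$.

One circuit of a component of $\hat K$ therefore develops onto a segment $z\exp(sL)$, $0\le s\le c$. Its holonomy is the left translation taking $z$ to $z\exp(cL)$, namely $\exp(ce)$ with $e=\mathrm{Ad}_zL$. So a neighbourhood of the component is isometric to a neighbourhood of a fibre in $\exp(c\Z e)\backslash\G$. Since $e$ is null, this neighbourhood contains a null tube.

The null framing is given by the field $T$ of these charts, which along $\Phi(\lambda)$ is $T+\d f(T)k$. Consider the pairs
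\[
\bigl(L+s\,\d f(L)k,\ T+s\,\d f(T)k\bigr),\qquad 0\le s\le1 .
\]
Each is the image of $(L,T)$ under a shear, because $\d f(k)=0$. So each pair is linearly independent, and $\d\vartheta$ is positive on its first member. Projecting the second member to $\ker\d\vartheta$ along the first gives a homotopy from $\bar T$ to the null framing. The theorem now follows from Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $\M$ be closed, connected and oriented, and choose a spin structure on it.

\subsubsection{The case $\sigma=0$}
Here $X$ is the three-torus. By Lemma \ref{spin}, $\M$ is obtained from $X$ by surgery on a link with even framings. Lower each framing by one and apply Theorem \ref{realise}. Applying Lemma \ref{surgery} to each of the resulting tubes gives a $VSI$ metric on $\M$.

\subsubsection{The case $\sigma=-1$}
Now $X$ has one cusp. It is the region $x<0$ of the metric (\ref{cusp}), with $u\in\R/\pi\Z$ and $v\in\R/\Z$. Removing $\{x<-1\}$ leaves a compact manifold $X_0$ bounded by a torus. The map $\iota(u,v)=(-u,v)$ reverses the orientation of this torus. It acts trivially on homology modulo two, so it preserves spin structures.

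Write $\M=\M_1\cup\M_2$, where $\M_1$ is a solid torus and $\M_2$ is the closure of its complement. The spin structures on $\partial X_0$ and $\partial\M_1$ both bound, and $SL(2,\Z)$ is transitive on the three bounding spin structures of the torus. So there is an orientation-preserving spin diffeomorphism $j_1:\partial X_0\to\partial\M_1$. Then $j_2=j_1\iota$ is such a diffeomorphism onto $\partial\M_2$.

By Lemma \ref{spin}, each $\M_i$ is obtained from $X_0$ by surgery with even framings, relative to $j_i$. As before, Theorem \ref{realise} and Lemma \ref{surgery} give a $CSI(-1)$ metric on $\M_i$ with a cusp attached. All the changes have compact support, so both metrics are given by (\ref{cusp}) for $x\le x_0$, for some $x_0$.

It remains to replace the two regions $x<x_0$ by a single neck. On the annulus $|y|<\frac12e^{2x_0}$, $\varphi\in\R/\pi\Z$, put
\[
\theta=y\,\d\varphi+\chi(y)\,\d y ,
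\]
where $\chi$ is supported near $0$ and $\chi(0)=1$. Then $\theta$ has no zeros, and $\d\theta=\d y\wedge\d\varphi$ is an area form.

Near the two ends of the annulus set $(y,\varphi)=\pm(\frac12e^{2x},u)$. At both ends $\theta$ then agrees with (\ref{cusp}). The condition $2\xi\wedge\theta=\d\theta$ is affine in $\xi$ and locally solvable. So $\xi=\d x$ extends from the ends to the whole annulus by a partition of unity. Likewise $\eta$ extends to a connection on the trivial circle bundle.

By Lemma \ref{wave} the neck is $CSI(-1)$. It joins the two cusps by the map $\iota$, and $j_2\iota j_1^{-1}$ is the identity. The resulting closed manifold is therefore $\M$. \qed

\section{Discussion}

Together, Theorems \ref{main} and \ref{exist} determine the sets of invariants carried by inhomogeneous closed 3D $CSI$ spacetimes. Up to scale there are exactly three. They also show when the local dichotomy of \cite{CHP} holds globally.

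If the Ricci eigenvalues are not all equal, the dichotomy holds on the whole manifold, including the points where the Segre type changes. The metric is locally homogeneous, or it has a single smooth Kundt congruence on a finite cover.

For the invariants of Minkowski and anti-de Sitter space, the global dichotomy fails. Suppose that $\M$ is not covered by $\R^3$, for example $\M=S^3$. The metrics of Theorem \ref{exist} have the Kundt form (\ref{siklos}) near every point, yet by \cite{Z} they have no global Kundt congruence. They have constant curvature on an open set, so by Theorem \ref{forms} they are not locally homogeneous either.

Even the local dichotomy can fail on a set of positive measure. Let $Z$ be a Cantor set of positive measure in the $x$-circle. Divide its gaps into two families, each accumulating at every point of $Z$. Let $h_i\ge0$ be smooth and positive exactly on the $i$th family. On the three-torus, the metric
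\[
2\d u\,\d v+\d x^2+h_1(x)\,\d u^2+h_2(x)\,\d v^2
\]
has the form (\ref{siklos}) with $r=0$ on a dense open set, so it is $VSI$. A Kundt vector $k$ satisfies $\mathrm{Ric}(k,k)=0$. It must therefore be parallel to $\partial_v$ where $h_1''\ne0$, and to $\partial_u$ where $h_2''\ne0$. Also, the curvature vanishes over $Z$ but not on any neighbourhood of a point over $Z$. So no such point has a Kundt or a homogeneous neighbourhood.

Our construction uses cut-off functions, so it says nothing about analytic metrics. We have not decided whether the metrics of Theorem \ref{exist} can be made geodesically complete, or whether that theorem extends to non-orientable manifolds.

\appendix

\section{Framed links}

\begin{lem}\label{position}
An oriented link in $X$ with odd framings is isotopic, as a framed link, to a link framed by $T$ whose tangent avoids $\R T-\R_{\ge0}L$.
\end{lem}

\begin{proof}
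Replace the link by a generic geodesic polygon. Its edges are orbits of left-invariant fields transverse to the plane spanned by $T$ and $L$. The changes below take place in arbitrarily small balls, and the tangent condition is open. We may therefore treat $T$ and $L$ as constant in each ball.

Project along $T$, with $L$ pointing east. Each edge ascends or descends, and we must avoid tangents that point due west. A corner can simply be rounded off, unless it is a maximum or minimum at which the tangent turns through west. At such a corner, prolong both edges and join them by a small loop that turns the other way, through east. The loop has one crossing. Either sign of this crossing gives the same link type, and the two choices give $T$-framings that differ by two.

By first inserting small zigzags, we can create as many such corners as we wish on each component. So on each component we obtain every framing of one parity. This parity is odd, because the pairs $\bigl((1-s)K'+sL,\,T\bigr)$, $0\le s\le1$, are linearly independent and so contract the loop of frames.
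\end{proof}

The next lemma is a standard consequence of $\Omega_3^{\mathrm{Spin}}=0$ (see \cite{Kap} and \cite[Ch.~VII]{Kir}).

\begin{lem}\label{spin}
Let $Y_0,Y_1$ be compact connected spin three-manifolds whose boundaries, possibly empty, are identified by a spin diffeomorphism. Then $Y_1$ is obtained from $Y_0$, relative to the boundary, by surgery on a framed link over whose 2-handles the spin structure of $Y_0$ extends.
\end{lem}

\begin{proof}
The closed spin manifold $-Y_0\cup(\partial Y_0\times[0,1])\cup Y_1$ bounds a connected spin four-manifold. View this as a relative cobordism from $Y_0$ to $Y_1$, and choose a handle decomposition without 0-handles or 4-handles. For each 1-handle, perform surgery on a circle running once over it, with the framing that preserves the spin structure. This replaces the 1-handle by a 2-handle. Treat the 3-handles dually. What remains is a spin cobordism with only 2-handles.
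\end{proof}

\section{Comparisons with other work}

The forms $\alpha,\delta,\beta$ are the rotation one-forms $\Omega_{01},\Omega_{02},\Omega_{12}$ of \cite{CHP}, and the letters $A,\dots,I$ have the same meaning as there. In \cite{CHP}, Segre type $\{3\}$ with $I\ne0$ is listed as a locally homogeneous case. The local computation at the start of \S\ref{triple} shows that this case is empty.

The metrics (\ref{siklos}) are the familiar pp-waves ($r=0$) and Siklos waves ($r=1$). The boost limit used in Lemma \ref{wave} is a known device \cite{Sch,HM}. The change of metric in Step 4 inserts a smoothed pair of screw dislocations along null lines. For spacetime dislocations see \cite{Tod}, and for lightlike sources in 3D see \cite{DS}. The word ``rod'' is taken from the study of straight links in the three-torus \cite{HP}.

\end{document}
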